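# The bosonic signature operator from narrow wave packets: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finster and Much associate a signature operator to the Klein–Gordon equation on every globally hyperbolic spacetime with the bosonic mass oscillation property. We give a one-page proof of its existence, uniqueness, boundedness and independence of auxiliary data. The proof rests on an explicit formula and uses no spectral theory. One clause of their theorem, continuity in the mass, is false, and we give an explicit counterexample. We replace that clause by a mean-value property which always holds and which selects the continuous family whenever there is one.

## 1. Setting and results

### Hypotheses

Let $(M,g)$ be globally hyperbolic, let $N$ be a spacelike Cauchy surface with future unit normal $\nu$, and let $P_m=\Box_g+m^2+\xi R_g$. Write $V_m$ for the smooth, complex, spatially compact solutions of $P_mu=0$. (See [BGP] for the Cauchy problem.) The symplectic form is
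$$\sigma_m(u,v)=\int_N\big(\overline{\partial_\nu u}\,v-\bar u\,\partial_\nu v\big),$$
and $i\sigma_m$ is Hermitian. Unlabelled norms and brackets refer to $L^2(M)$.

Fix $I=(m_L,m_R)$ with $0<m_L<m_R<\infty$, and put $d\mu=m\,dm$. Let $\mathcal D$ be the space of families $\phi=(\phi_m)_{m\in I}$, $\phi_m\in V_m$, with Cauchy data in $C_c^\infty(N\times I)^2$. It is stable under multiplication by smooth functions of $m$. Every $u\in V_m$ equals $\phi_m$ for some $\phi\in\mathcal D$ supported arbitrarily near $m$: multiply the Cauchy data of $u$ by a cutoff in the mass.

For an interval $J\subset I$ define the *wave packet*
$$\mathfrak p_J\phi(x)=\int_J\phi_m(x)\,d\mu(m),\qquad \mathfrak p=\mathfrak p_I .$$

The hypotheses of [FM, Definitions 3.1 and 3.4] are as follows. There are linear maps $A_m:V_m\to V_m$ and constants $c_0,c>0$ such that, for all $m\in I$, $u\in V_m$ and $\phi,\psi\in\mathcal D$:

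- **(A1)** The form $a_m:=i\sigma_m(\cdot,A_m\cdot)$ is positive semidefinite. We write $\|u\|_m^2=a_m(u,u)$.
- **(A2)** $|\sigma_m(A_mu,A_mu)|\le c_0\|u\|_m^2$.
- **(A3)** $a_m(\phi_m,\psi_m)$ is continuous in $m$.
- **(M1)** $\mathfrak p\phi\in L^2(M)$, and $\langle\mathfrak p(m\phi),\mathfrak p\psi\rangle=\langle\mathfrak p\phi,\mathfrak p(m\psi)\rangle$.
- **(M2)** $c^{-1}\int_I\|\phi_m\|_m^2\,d\mu\le\|\mathfrak p\phi\|^2\le c\int_I\|\phi_m\|_m^2\,d\mu$.

Conditions (M1) and (M2) are the *bosonic mass oscillation property*. Let $H_m$ be the completion of $(V_m,a_m)$ modulo null vectors.

### The known statement and its proof

The main theorem of Finster and Much [FM, Theorems 3.5 and 3.6] asserts that there is a unique family of bounded operators $S_m$ on $H_m$ such that, with
$$s_m(u,v)=i\sigma_m(u,S_mv),\tag{1}$$
the following hold for all $\phi,\psi\in\mathcal D$:

- **(i)** $\langle\mathfrak p\phi,\mathfrak p\psi\rangle=\int_Is_m(\phi_m,\psi_m)\,d\mu$.
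- **(ii)** The function $f(m)=s_m(\phi_m,\psi_m)$ is continuous.
- **(iii)** $\sup_m\|S_m\|<\infty$.

It further asserts:

- **(iv)** Any two admissible families $(A_m)$ give uniformly equivalent norms, and $S_m$ depends neither on $(A_m)$ nor on $I$.

Since $S_mv$ lies in a completion, (1) needs an interpretation. In [FM] one has $S_m=A_mQ_m$, and the right side of (1) is read as $a_m(u,Q_mv)$. Our operator has this form too, but we use a definition that does not mention $A_m$. Call $u\in V_m$ *regular* if $\sigma_m(u,\cdot)$ is bounded for $\|\cdot\|_m$, and so extends to $H_m$. Say that $S_m$ *represents* $s_m$ if (1) holds for all regular $u$ and all $v\in H_m$. Proposition 3 shows that $\phi_m$ is regular for almost every $m$, so the two readings of (i) agree.

The proof in [FM] invokes the argument of Finster and Reintjes for the Dirac equation [FR, Theorem 4.2 and Proposition 4.4]. That argument builds an operator on a direct integral, takes its joint spectral measure with the mass operator, and recovers the fibres by the Radon–Nikodym theorem. Continuity, independence of $I$ and independence of $(A_m)$ each need a further argument. Later papers quote the general theorem, as in [DFMR], or compute in a particular geometry, as in [FK]. I know of no other general proof.

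The continuity argument in [FR] is not valid. It applies the hypothesis to the shifted family $(\psi_{m+\varepsilon})_m$, whose member with index $m$ does not solve the equation of mass $m$. Also, the resulting estimate gives only continuity of translations in $L^1$, which holds for every integrable function.

### What is new

Put $J_n=J_n(m)=[m,m+\frac1n)\cap I$. Fix once and for all a generalized limit $\operatorname{LIM}$. This is a linear functional on bounded sequences which, on real sequences, lies between $\liminf$ and $\limsup$. It exists by the Hahn–Banach theorem. Consider the following consequence of (ii):

- **(ii′)** For every $m\in I$, $\ f(m)=\operatorname{LIM}_n\ \mu(J_n)^{-1}\int_{J_n}f\,d\mu$.

**Theorem 1.** *Assume (A1)–(A3), (M1) and (M2). There is exactly one family of bounded sesquilinear forms $s_m$ on $H_m$ satisfying (i) and (ii′). For every $m\in I$ it is given by*
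$$s_m(\phi_m,\psi_m)=\operatorname{LIM}_n\frac{\langle\mathfrak p_{J_n}\phi,\ \mathfrak p_{J_n}\psi\rangle}{\mu(J_n)}.\tag{2}$$
*The form $s_m$ is a scalar product on $H_m$, equivalent to $a_m$ uniformly in $m$. It is represented by exactly one operator $S_m$. These operators are self-adjoint for $s_m$ and satisfy (iii) and (iv). Any family satisfying (i) and (ii) equals this one at every $m$.*

**Theorem 2.** *There is a globally hyperbolic spacetime satisfying (A1)–(A3), (M1) and (M2) on which no family satisfies both (i) and (ii).*

Thus the statement in [FM] cannot be proved as printed. Theorem 1 proves it under the same hypotheses and at every mass, with the single change of (ii) to (ii′). It also gives the printed statement whenever that statement is true. The choice of $\operatorname{LIM}$ matters at most on a null set of masses (Proposition 3), and not at all if a continuous family exists.

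Section 2 is the entire proof of Theorem 1. Apart from $\operatorname{LIM}$, it uses Weierstrass approximation, the fact that a Lipschitz function is the integral of its derivative, and the Fréchet–Riesz theorem. It uses no direct integral, spectral measure or theorem on decomposable operators. Both independence statements are read off from (2). The idea of integrating over a short spectral interval is the classical method of eigendifferentials of Hellinger and Weyl [He, We].

## 2. Proof of Theorem 1

**Step 1: disjoint packets are orthogonal.** Let $J\subset I$ be an interval. By Weierstrass' theorem there are real polynomials $\chi_n$, uniformly bounded on $I$, that converge almost everywhere to $1_J$. Then $\mathfrak p(\chi_n\phi)\to\mathfrak p_J\phi$ pointwise on $M$. By (M2) and dominated convergence the sequence is Cauchy in $L^2(M)$, so it also converges there. Passing to the limit in (M2) gives
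$$c^{-1}\int_J\|\phi_m\|_m^2\,d\mu\le\|\mathfrak p_J\phi\|^2\le c\int_J\|\phi_m\|_m^2\,d\mu.\tag{3}$$
Let $K$ be an interval disjoint from $J$, with corresponding polynomials $\tilde\chi_n$. Then $\chi_n\tilde\chi_n\to0$ boundedly almost everywhere. By (M1), applied repeatedly, and then (M2),
$$\langle\mathfrak p_J\phi,\mathfrak p_K\psi\rangle=\lim_n\langle\mathfrak p(\chi_n\phi),\mathfrak p(\tilde\chi_n\psi)\rangle=\lim_n\langle\mathfrak p\phi,\mathfrak p(\chi_n\tilde\chi_n\psi)\rangle=0.\tag{4}$$

**Step 2: formula (2) defines a form.** Fix $m$. By (3), (A3) and Cauchy–Schwarz, the sequence in (2) is bounded. So the right side of (2) is a sesquilinear form $B$ on $\mathcal D$. Again by (3) and (A3),
$$c^{-1}\|\phi_m\|_m^2\le B(\phi,\phi)\le c\,\|\phi_m\|_m^2.\tag{5}$$
If $\phi_m=0$, then $B(\phi,\phi)=0$, so $B(\phi,\cdot)=B(\cdot,\phi)=0$ by Cauchy–Schwarz. Hence $B(\phi,\psi)$ depends only on $\phi_m$ and $\psi_m$. By (5) it defines a scalar product $s_m$ on $H_m$ with $c^{-1}a_m\le s_m\le c\,a_m$.

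**Step 3: integration and uniqueness.** Put $F_\phi(x)=\|\mathfrak p_{(m_L,x)}\phi\|^2$. By (4),
$$F_\phi(y)-F_\phi(x)=\|\mathfrak p_{[x,y)}\phi\|^2\qquad(x<y).$$
So $F_\phi$ is Lipschitz by (3). Since $n\mu(J_n)\to m$, formula (2) gives $F_\phi'(m)=m\,s_m(\phi_m,\phi_m)$ wherever the derivative exists. Integrating and polarizing, we get
$$\langle\mathfrak p_J\phi,\mathfrak p_J\psi\rangle=\int_Js_m(\phi_m,\psi_m)\,d\mu .$$
For $J=I$ this is (i). For $J=J_n$ it turns (2) into (ii′).

Suppose that $(s'_m)$ also satisfies (i). Replacing $\psi$ by $\eta\psi$ with arbitrary $\eta\in C_c^\infty(I)$ shows that
$$s'_m(\phi_m,\psi_m)=s_m(\phi_m,\psi_m)\quad\text{for almost every }m.\tag{6}$$
If $(s'_m)$ satisfies (ii′), and in particular if it satisfies (ii), equality follows for every $m$.

**Step 4: the operator.** Fix $m$ and drop it from the notation. Since $a$ and $i\sigma$ are Hermitian,
$$a(u,v)=i\sigma(u,Av)=i\sigma(Au,v).\tag{7}$$
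Hence every $Au$ is regular, and $a(Au,v)=i\sigma(Au,Av)=a(u,Av)$. So $A$ is symmetric, and (A2) reads $|a(u,Au)|\le c_0\,a(u,u)$. Thus $A$ extends to a self-adjoint operator on $H$ of norm at most $c_0$.

By Fréchet–Riesz, $s=a(\cdot,Q\,\cdot)$ with $c^{-1}\le Q\le c$. Put $S=AQ$, as in [FM]. Then $\|S\|\le c_0c$, which is (iii). The form $s(\cdot,S\,\cdot)=a(\cdot,QAQ\,\cdot)$ is Hermitian, so $S$ is self-adjoint for $s$.

For regular $u$, the identity $i\sigma(u,Ax)=a(u,x)$ extends by continuity to all $x\in H$. Taking $x=Qv$ shows that $S$ represents $s$. Conversely, if $S'$ represents $s$, then (7) gives
$$a(u,S'v)=i\sigma(Au,S'v)=s(Au,v)\qquad(u\in V),$$
and this determines $S'$.

**Step 5: independence.** Formula (2) does not contain $A_m$. So the norms of any two admissible families are uniformly equivalent to the same norm, that of $s_m$. They therefore give the same space $H_m$ and the same regular vectors, and hence the same representing operator.

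For a smaller open interval containing $m$, take $\phi$ and $\psi$ supported in it. The terms of (2) are then unchanged for large $n$. This proves (iv). ∎

## 3. Two complements

The next proposition is not needed for Theorem 1. Part (a) gives a literal meaning to the integrand $i\sigma_m(\phi_m,S_m\psi_m)$ in (i). Part (b) shows that the assumption $\ker S_m=0$, under which [FM] defines the complex structure $i\operatorname{sgn}S_m$, holds automatically at almost every mass.

**Proposition 3.** *Assume the hypotheses of Theorem 1.*

*(a) For each $\phi\in\mathcal D$, the solution $\phi_m$ is regular for almost every $m$.*

*(b) Outside one null set of masses, (2) is an ordinary limit for all $\phi,\psi$, and $\ker S_m=0$. Any family of bounded forms satisfying (i) equals $s_m$ for almost every $m$.*

*Proof.* (a) Take a smooth time function $t$ whose level sets are spacelike Cauchy surfaces. Let $\theta(t)$ be smooth, equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. Then $f_m=P_m(\theta\phi_m)$ defines an element of $C_c^\infty(M\times I)$. Green's formula gives $\sigma_m(\phi_m,v)=\int_M\bar f_mv$ for $v\in V_m$.

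Let $E_J$ be the orthogonal projection in $L^2(M)$ onto the closed span of all packets $\mathfrak p_K\psi$ with $K\subset J$. By (4), $E_J\mathfrak p_K\psi=\mathfrak p_{J\cap K}\psi$ for every interval $K$. So $E_J$ is additive in $J$, and $r\mapsto E_{[r,m_R)}$ is strongly continuous by (3). Put
$$w=\int_IE_{[r,m_R)}\,\partial_rf_r\,dr\in L^2(M).$$
Since $f_m=\int_{m_L}^m\partial_rf_r\,dr$, Fubini's theorem gives
$$\int_J\sigma_m(\phi_m,\psi_m)\,d\mu=\langle w,\mathfrak p_J\psi\rangle=\langle E_Jw,\mathfrak p_J\psi\rangle.$$
The monotone function $G(x)=\|E_{(m_L,x)}w\|^2$ has a finite derivative at almost every $m$. At such a point take $J=J_n$, apply Cauchy–Schwarz, divide by $\mu(J_n)$ and let $n\to\infty$. Using (3), we obtain
$$|\sigma_m(\phi_m,\psi_m)|^2\le c\,m^{-1}G'(m)\,\|\psi_m\|_m^2\qquad\text{for all }\psi\in\mathcal D .$$

(b) By (7), $a_m$ is separately continuous in the Cauchy data. By Banach–Steinhaus it is jointly continuous on each Fréchet space of smooth data supported in a fixed compact set. Take countable dense subsets of these spaces along an exhaustion of $N$. Multiply them by countably many mass cutoffs, at least one of which equals $1$ at any given mass. This gives a countable set $\mathcal D_0\subset\mathcal D$ whose values are dense in every $H_m$.

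Outside one null set, $F_\psi'(m)$ exists and $\psi_m$ is regular for all $\psi\in\mathcal D_0$. Fix such an $m$, and put $q_n(\phi)=\mu(J_n)^{-1/2}\|\mathfrak p_{J_n}\phi\|$. Then $q_n(\psi)$ converges for $\psi\in\mathcal D_0$, and (3) gives
$$\limsup_n|q_n(\phi)-q_n(\psi)|\le\sqrt c\,\|\phi_m-\psi_m\|_m .$$
By density, $q_n(\phi)$ converges for all $\phi\in\mathcal D$. By polarization, so does the sequence in (2).

If $S_mx=0$, then (1) gives $s_m(\psi_m,x)=0$ for all $\psi\in\mathcal D_0$, so $x=0$. The last assertion follows by applying (6) to $\phi,\psi\in\mathcal D_0$. ∎

## 4. Proof of Theorem 2

We use a resonance of Wigner–von Neumann type [NW]. Such resonances are known to produce zeros of spectral densities; see [NS]. Here we modulate the resonance so that the density stays bounded above and below but has no limit. The estimates use Prüfer variables and a substitution of Harris–Lutz type [HL].

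Take $\xi=0$, $I=(\frac12,\frac32)$ and $M=\mathbb R\times(\mathbb R/\mathbb Z)$, with
$$g=dt^2-b(t)^2dx^2,\qquad b(t)=\exp\Big(4\int_0^th'(s)\cos2s\,ds\Big),\qquad h(t)=\sin\big(\varepsilon\log(1+t^2)\big).$$
Here $\varepsilon>0$ is a small constant, and all implied constants below are absolute. For $t\ge0$,
$$h(0)=h'(0)=0,\qquad h'=O\Big(\frac{\varepsilon}{1+t}\Big),\qquad |h''|+h'^2=O\Big(\frac{\varepsilon}{(1+t)^2}\Big).\tag{8}$$
The function $b$ is even, and integration by parts gives $\log b=O(\varepsilon)$. We may therefore assume $\frac12\le b\le2$. The slices $t=\text{const}$ are compact Cauchy surfaces.

For $k\in2\pi\mathbb Z$, the function $u(t)e^{ikx}$ solves the Klein–Gordon equation exactly when
$$(bu')'+b\omega^2u=0,\qquad \omega=\sqrt{m^2+k^2/b^2}.\tag{9}$$
Let $u^+$ and $u^-$ be the solutions with data $(1,0)$ and $(0,1)$ at $t=0$. They are even and odd respectively. For either one put
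$$z=\sqrt{b\omega}\,u-i\sqrt{b/\omega}\,u'=re^{i\vartheta}.$$
We write $r=r^\pm_{k,m}$ when the labels are needed. Note that $r^\pm(0)^2=\Omega^{\pm1}$, where $\Omega=\sqrt{m^2+k^2}$.

### The amplitudes

**Lemma 4.** *For $(k,m)\ne(0,1)$ the limit $r^\pm(\infty)$ exists, and for $0\le t\le\infty$,*
$$\log\frac{r^\pm(t)}{r^\pm(0)}=\begin{cases}O(\varepsilon),&k\neq0,\\ \pm h\big(\min\{t,|m-1|^{-1}\}\big)+O(\varepsilon),&k=0.\end{cases}$$

*Proof.* Put $\gamma=m^2/\omega^2\le1$. Equation (9) becomes
$$z'=i\omega z+\frac{(b\omega)'}{2b\omega}\,\bar z=i\omega z+2\gamma h'\cos(2t)\,\bar z.$$
Hence
$$(\log r)'=\gamma h'\sum_{j=\pm1}\cos(2\vartheta+2jt),\qquad \vartheta'=\omega+O(|h'|).$$

Let $d=1$ if $k\ne0$, and $d=|m-1|$ if $k=0$. The functions $\kappa_j=\gamma/(2(\omega+j))$ satisfy $\kappa_j=O(1/d)$ and $\kappa_j'=O(|h'|/d)$. Indeed, they are constant for $k=0$, while for $k\neq0$ we have $\omega\ge\pi$ and $|\omega'|\le4\omega|h'|$. Therefore
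$$\Big(\log r-\sum_j\kappa_jh'\sin(2\vartheta+2jt)\Big)'=O\Big(\frac{|h''|+h'^2}{d}\Big).$$
By (8),
$$\log r(t)-\log r(T)=O\Big(\frac{\varepsilon}{d(1+T)}\Big)\qquad(t\ge T\ge0).$$
So $r(\infty)$ exists. Taking $T=0$ settles the case $k\ne0$. Taking $T=1/d$ reduces the case $k=0$ to the range $t\le1/d$.

For $k=0$, the function $y=e^{-imt}z$ satisfies
$$y'=h'\big(e^{-2i(m-1)t}+e^{-2i(m+1)t}\big)\bar y .$$
Remove the second term by setting
$$w=y-\frac{i\,h'}{2(m+1)}e^{-2i(m+1)t}\,\bar y=y+O(\varepsilon)|y|.$$
By (8) we have $|h'|\,|e^{-2i(m-1)t}-1|=O(\varepsilon d)$, and hence
$$w'=h'\bar w+O(\delta(t))|w|,\qquad\text{where }\delta(t)=\varepsilon(1+t)^{-2}+\varepsilon d .$$
Since $|h|\le1$, the function $\zeta=e^{-h}\operatorname{Re}w+ie^{h}\operatorname{Im}w$ satisfies $\zeta'=O(\delta)|\zeta|$. Also $\zeta(0)=z(0)$ and $\int_0^{1/d}\delta\le2\varepsilon$. Gronwall's inequality gives $\zeta(t)=z(0)+O(\varepsilon)|z(0)|$ for $t\le1/d$.

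Finally, $z(0)$ is real for $u^+$ and imaginary for $u^-$. Hence $r^\pm(t)=r^\pm(0)\,e^{\pm h(t)}(1+O(\varepsilon))$ in this range. ∎

### The spacetime norm

Fix $k$, and consider $L=-b^{-1}\partial_t\,b\,\partial_t-k^2b^{-2}$ in $L^2((0,\infty),b\,dt)$. It is limit point at infinity. Indeed, for $k=0$ the constant solution of $Lu=0$ is not square integrable, and the term $k^2b^{-2}$ is bounded.

Let $(u,\tilde u)$ be $(u^-,u^+)$ or $(u^+,-u^-)$, now regarded as solutions of $Lu=\lambda u$ for complex $\lambda=m^2$. Then $b(\tilde uu'-\tilde u'u)=1$. We use the following standard facts on Herglotz functions and Weyl–Titchmarsh theory (see [Te, §3.4 and Chapter 9]).

- For $\operatorname{Im}\lambda>0$, the numbers $\tau$ for which $v=\tilde u+\tau u$ satisfies $\operatorname{Im}(\bar vv')(T)\ge0$ form a disc in the upper half-plane. As $T\to\infty$ these discs shrink to a point $W(\lambda)$, and $W$ is a Herglotz function.
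- Let $\rho$ be the measure of $W$, that is, the vague limit of $\pi^{-1}\operatorname{Im}W(\lambda+is)\,d\lambda$ as $s\downarrow0$. Then $\eta\mapsto\int\eta\,u\,d\rho$ is an isometry from $L^2(\rho)$ to $L^2((0,\infty),b\,dt)$.
- Pointwise convergence of Herglotz functions implies vague convergence of their measures.

We compute $\rho$ by a version of Carmona's formula [Ca]. With $\operatorname{Re}\omega>0$, put
$$W_T(\lambda)=-\frac{\tilde u'-i\omega\tilde u}{u'-i\omega u}\bigg|_{t=T}.$$
The denominator does not vanish for $\operatorname{Im}\lambda>0$ or for $\lambda>0$, because $\operatorname{Im}(b\bar uu')(T)=-\operatorname{Im}\lambda\int_0^T|u|^2b\,dt\le0$.

The solution $v=\tilde u+W_Tu$ satisfies $v'=i\omega v$ at $T$, so $W_T(\lambda)$ lies in the disc. Thus $W_T$ is Herglotz and $W_T\to W$. Moreover, $W_T$ is continuous up to $\lambda>0$, where $\operatorname{Im}W_T=r(T)^{-2}$. Lemma 4 and dominated convergence now give
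$$d\rho=\frac{d\lambda}{\pi r(\infty)^2}=\frac{2\,d\mu(m)}{\pi r(\infty)^2}\qquad(m\in I).$$
The isometry therefore yields, for $\eta\in C_c^\infty(I)$,
$$\int_0^\infty\Big|\int_I\eta\,u\,d\mu\Big|^2b\,dt=\frac\pi2\int_I|\eta|^2\,r(\infty)^2\,d\mu .$$

Write $\phi\in\mathcal D$ as $\phi_m=\sum_k\big(\alpha_k(m)u^++\beta_k(m)u^-\big)e^{ikx}$. Parseval's identity in $x$ and the orthogonality of even and odd functions of $t$ give
$$\|\mathfrak p\phi\|^2=\pi\int_I\sum_k\Big(r^+_{k,m}(\infty)^2|\alpha_k|^2+r^-_{k,m}(\infty)^2|\beta_k|^2\Big)\,d\mu.\tag{10}$$

### The hypotheses hold

Define $A_m$ on each mode by $(\alpha,\beta)\mapsto(-i\Omega^{-1}\beta,\ i\Omega\alpha)$. It preserves smooth Cauchy data, and
$$\|\phi_m\|_m^2=\sum_k\big(\Omega|\alpha_k|^2+\Omega^{-1}|\beta_k|^2\big).$$
This gives (A1) and (A3). The map $A_m$ is an isometry, so (A2) holds with $c_0=1$. Since $A_m^2=1$, every solution is regular, so (1) is unambiguous in this example.

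By Lemma 4, the ratios $r^\pm(\infty)^2/\Omega^{\pm1}$ lie between two positive constants. So (10) gives $\mathfrak p\phi\in L^2(M)$ and (M2). Polarizing (10) gives (M1).

### Continuity fails

Suppose a family $(s_m)$ satisfies (i) and (ii). Apply these to the families $\eta(m)u^+_{0,m}$ with $\eta\in C_c^\infty(I)$. By (10) and Lemma 4, the continuous function $s_m(u^+_{0,m},u^+_{0,m})/(\pi m)$ agrees almost everywhere with
$$\exp\big(2h(|m-1|^{-1})+O(\varepsilon)\big).$$
Choose $\varepsilon$ so small that the error term has modulus at most $\frac12$.

Each of the inequalities $h>\frac12$ and $h<-\frac12$ holds on open intervals of arbitrarily large $t$. So the continuous function is at least $e^{1/2}$ on intervals accumulating at $m=1$, and at most $e^{-1/2}$ on other such intervals. This is a contradiction. ∎
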